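\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Coll}{\textsf{-Collection}}
\newcommand{\Sep}{\textsf{-Separation}}
\newcommand{\Fnd}{\textsf{-Foundation}}
\newcommand{\PC}{\textsf{Piecewise Collection}}
\newcommand{\dom}{\mathrm{dom}}

\begin{document}
\title{Finite partitions, automorphisms and the Kaufmann-Clote question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n \geq 1$. The Kaufmann-Clote question asks whether a countable model of $\Pi_n\Coll$ has a proper $\Sigma_{n+1}$-elementary end extension satisfying $\Pi_{n-1}\Coll$. The answer is positive in arithmetic (Sun) and negative for certain levels of $L$ (McKenzie). We determine exactly which countable models have such an extension with no least new ordinal, assuming \textsf{Powerset} and a $\Sigma_n$-definable hierarchy exhausting the universe. Either the model satisfies $\Pi_{n+1}\Coll$, or it has a group of automorphisms with bounded orbits such that each of its sets splits into internally finitely many pieces, each inside one orbit. This contains both Sun's theorem and the obstruction found by McKenzie. It also gives a positive answer for every such model in which $\Sigma_{n+1}$-induction on the natural numbers fails, and shows that McKenzie's general theorem does not hold for $\omega$-nonstandard models.
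\end{abstract}

\section{Introduction}

By a theorem of Paris and Kirby \cite{pk78}, for $n \geq 1$, the countable models of $I\Delta_0$ with a proper $\Sigma_{n+1}$-elementary end extension are precisely the countable models of $B\Sigma_{n+1}$. Kaufmann \cite{kau81} found the counterpart in set theory: a countable model of a weak set theory with $\mathsf{V=L}$ has such an extension precisely when it satisfies $\Pi_n\Coll$. Elementarity passes the levels of collection below $\Pi_{n-1}\Coll$ to the extension. Kaufmann \cite[p.~102]{kau81}, for $n=1$ and levels of $L$, and Clote \cite[p.~39]{clo85}, for arithmetic, asked whether one more level can be obtained. For fixed $n \geq 1$, call a proper $\Sigma_{n+1}$-elementary end extension that satisfies $\Pi_{n-1}\Coll$ a {\bf Kaufmann-Clote extension}.

\begin{question} \label{Q:Main}
Which countable models of $\Pi_n\Coll$ have a Kaufmann-Clote extension?
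\end{question}

The two known answers point in opposite directions. Sun \cite{sun} uses Weak K\"onig's Lemma to show that in arithmetic they all do. McKenzie \cite{mck} works over the weak set theory $\mathsf{M}$ (see section \ref{Sec:Background}) and gives the minimum model of $\mathsf{M}+\Pi_n\Coll$ as a counterexample. An end extension is {\bf topless} if it has new ordinals and none of them is least. McKenzie derives his counterexample from the following general statement \cite[Theorem 1.4]{mck}:
\begin{itemize}
\item[$(*)$] A model of $\mathsf{M}+\Pi_n\Coll+\mathsf{V=L}$ that has a topless Kaufmann-Clote extension satisfies $\Pi_{n+1}\Coll$.
\end{itemize}

This article answers Question \ref{Q:Main} for topless extensions, in a setting that includes both arithmetic and set theory. There turn out to be exactly two reasons why such an extension can exist. The first is $\Pi_{n+1}\Coll$. The second is a symmetry property.

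\begin{definition} \label{Df:Oligomorphic}
A model $\M$ of set theory is {\bf internally oligomorphic} if there is a group $G$ of automorphisms of $\M$ such that
\begin{itemize}
\item[(a)] for every orbit of $G$, some set of $\M$ has all points of this orbit among its members;
\item[(b)] for every $a \in M$ there is $P \in M$ such that $\M \models$ ($P$ is a finite partition of $a$), and the members of each piece of $P$ lie in a single orbit of $G$.
\end{itemize}
\end{definition}

Let $\mathsf{M}_0$ be $\mathsf{M}$ without \textsf{Infinity}. A {\it $\Sigma_n$-resolution} is an increasing $\Sigma_n$-definable hierarchy of sets that exhausts the universe. The $L_\alpha$s form one if $\mathsf{V=L}$ holds. For $n \geq 2$ so do the $V_\alpha$s, when they all exist, so no form of choice is involved. Roughly, a model is {\it finitely covered} if, in some end extension, it is the union of some of the members of a single finite set. The scheme \PC{} says that separation and collection hold once the domain has been cut into finitely many pieces. Precise definitions are in section \ref{Sec:Background}.

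\begin{theorem}[Main Theorem] \label{Th:Main}
Let $n \in \omega$ with $n \geq 1$. Let $\M$ be a countable model of $\mathsf{M}_0+\Pi_n\Coll$ with a $\Sigma_n$-resolution. The following are equivalent:
\begin{itemize}
\item[(I)] $\M$ has a topless $\Sigma_{n+1}$-elementary end extension that satisfies $\Pi_{n-1}\Coll$;
\item[(II)] $\M$ satisfies $\Pi_{n+1}\Coll$ or is finitely covered;
\item[(III)] $\M$ satisfies $\Pi_{n+1}\Coll$ or is internally oligomorphic.
\end{itemize}
These conditions imply, and for recursively saturated $\M$ are equivalent to:
\begin{itemize}
\item[(IV)] $\M$ satisfies $\Pi_{n+1}\Coll$ or \PC.
\end{itemize}
If some instance of \textsf{Separation} fails in $\M$, then ``topless'' may be replaced by ``proper'' in (I).
\end{theorem}

This explains the difference between arithmetic and set theory. If every set of $\M$ is finite, then the trivial group witnesses (III), and we recover Sun's theorem. If $\M$ is rigid and has an infinite set, then it is not internally oligomorphic, and we recover the conclusion of $(*)$. Between these extremes are models of \textsf{Infinity} that behave like models of arithmetic.

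\begin{theorem} \label{Th:Consequences}
Let $n \in \omega$ with $n \geq 1$.
\begin{itemize}
\item[(i)] If $\M$ is as in Theorem \ref{Th:Main} and $\Sigma_{n+1}$-induction on the natural numbers fails in $\M$, then $\M$ has a topless Kaufmann-Clote extension.
\item[(ii)] There is a countable model of $\mathsf{M}+\Pi_n\Coll+\Sigma_{n+1}\Sep+\mathsf{V=L}$ that has a topless Kaufmann-Clote extension and does not satisfy $\Pi_{n+1}\Coll$.
\end{itemize}
\end{theorem}

So $(*)$ is false as stated, for every $n \geq 1$. Remark \ref{Rm:Gap} locates the gap in its proof. The application to minimum models in \cite{mck} remains valid, by Corollary \ref{Th:Negative}.

Section \ref{Sec:Necessity} proves (I)$\Rightarrow$(II)$\Rightarrow$(III). Section \ref{Sec:Construction} contains the central construction: {\it every} model as in the Main Theorem has an extension with the required elementarity and collection in which no finite set gains members. Section \ref{Sec:Sufficiency} uses automorphisms to turn this into an end extension, and completes the proof of the Main Theorem. Section \ref{Sec:Examples} proves Theorem \ref{Th:Consequences}.

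\section{Background} \label{Sec:Background}

We use the L\'evy classes $\Delta_0$, $\Sigma_n$, $\Pi_n$. The underlying sets of $\M, \N, \ldots$ are $M, N, \ldots$. We write $\M \prec_n \N$ if $\N$ is a $\Sigma_n$-elementary extension of $\M$, and $\M \prec_{e,n} \N$ if, in addition, no set of $\M$ gains members in $\N$. Definability always allows parameters.

Let $\mathsf{B}$ consist of \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union}, $\Delta_0\Sep$, foundation for sets, and the axiom that every set is a subset of a transitive set. These axioms are $\Pi_2$. Put
\[
\mathsf{M}_0 = \mathsf{B}+\textsf{Powerset}, \qquad \mathsf{M} = \mathsf{M}_0+\textsf{Infinity}, \qquad \T_n = \mathsf{M}_0+\Pi_n\Coll.
\]
The following standard facts do not need \textsf{Infinity} (see \cite[\S I.4]{bar75} and \cite[Proposition 2.4, Theorem 4.13]{flw16}). We use them throughout without comment.

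\begin{lemma}
Let $n \in \omega$. The theory $\mathsf{B}+\Pi_n\Coll$ proves collection and replacement for $\Sigma_{n+1}$-formulae, and $\Delta_{n+1}\Sep$. In this theory $\Sigma_{n+1}$ and $\Pi_{n+1}$ are closed under bounded quantification, and every nonempty $\Delta_{n+1}$ class of ordinals has a least element. \qed
\end{lemma}

In particular, $\T_1$ contains Kripke-Platek Set Theory with foundation for $\Sigma_1$- and $\Pi_1$-formulae. So it supports $\Sigma_1$-recursion and has the usual universal $\Sigma_n$-formulae. A set is {\bf finite} if it is in bijection with a natural number. This is a $\Sigma_1$ property. When applied to a set of a model, ``finite'' always means finite in the sense of that model. By $\Sigma_1$-induction, $\T_1$ proves that finite sets are closed under powersets, images and finite unions, and that finite families of nonempty sets have choice functions.

\begin{lemma} \label{Th:Subsets}
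Let $\M \models \mathsf{M}_0$, let $\M \prec_1 \N$ and let $a \in M$. Every subset of $a$ in $\N$ is a member, in $\N$, of $\Pow(a)^{\M}$. If $\M \prec_{e,1} \N$, then every such subset belongs to $M$.
\end{lemma}

\begin{proof}
The formula $b = \Pow(a)$ is $\Pi_1$.
\end{proof}

The next definition is a version of the resolvability used in \cite{kau81}.

\begin{definition}
A {\bf $\Sigma_n$-resolution} of $\M$ is a $\Sigma_n$-definable function $\alpha \mapsto R_\alpha$ on the ordinals of $\M$ such that $R_\alpha \subseteq R_\beta$ whenever $\alpha \leq \beta$, and every set is a member of some $R_\alpha$.
\end{definition}

By collection, in a model of $\T_n$ every set is also a subset of some $R_\alpha$. If $\M \prec_{e,n+1} \N$, then the same formula defines a resolution of $\N$ that extends that of $\M$. So, if $N \neq M$, then $\N$ has a new ordinal, and for each new ordinal $\delta$ all elements of $M$ are members of $R_\delta$.

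\begin{definition}
A model $\M$ of $\T_1$ is {\bf finitely covered} if there are a model $\N$ of the $\Pi_2$-consequences of $\T_1$ with $\M \prec_{e,1} \N$, and a finite set $s$ of $\N$, such that for every $x \in M$ there is $t \in M$ with $\N \models x \in t \in s$.
\end{definition}

\begin{definition}
\PC{} is the scheme asserting, for each formula $\phi(x,y,\vec{z})$: for all $\vec{z}$ and $a$ there is a finite partition $P$ of $a$ such that, for all $X \in P$,
\[
(\forall x \in X) \neg \exists y \phi(x,y,\vec{z}) \ \lor \ \exists b (\forall x \in X)(\exists y \in b) \phi(x,y,\vec{z}).
\]
\end{definition}

Pieces of a partition are nonempty. When $y$ does not occur in $\phi$, the scheme gives a finite partition on whose pieces $\phi$ has constant truth value.

\begin{lemma} \label{Th:Piecewise}
Let $n \geq 1$ and let $\M \models \T_n$.
\begin{itemize}
\item[(i)] If $\M$ is internally oligomorphic, then it satisfies \PC.
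\item[(ii)] If $\M$ satisfies \PC{} and $\Sigma_{n+2}$-induction on the natural numbers, then it satisfies $\Pi_{n+1}\Coll$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply Definition \ref{Df:Oligomorphic}(b) to $a \times \{\langle \vec{z} \rangle\}$, and let $X$ be a piece of the induced partition of $a$. Suppose that $\phi(x,y,\vec{z})$ holds with $x \in X$. Every member of $X$ is $g(x)$ for some $g \in G$ fixing $\vec{z}$, and has the witness $g(y)$. Let $b$ contain the orbit of $y$.

(ii) Suppose that $(\forall x \in a) \exists y \phi$, where $\phi$ is $\Pi_{n+1}$. Let $\langle X_i \mid i < c \rangle$ enumerate the partition given by the scheme. The formula $\exists b (\forall i < k)(\forall x \in X_i)(\exists y \in b) \phi$ is $\Sigma_{n+2}$, so it holds for all $k \leq c$ by induction.
\end{proof}

\begin{lemma} \label{Th:Blunt}
Let $n \geq 1$ and let $\M \models \T_n$ have a $\Sigma_n$-resolution. If $\M$ has a Kaufmann-Clote extension $\N$ that is not topless, then $\M \models \textsf{Separation}$.
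\end{lemma}

\begin{proof}
Let $\mu$ be the least new ordinal. The set $t = \bigcup_{\alpha < \mu} R_\alpha$ exists in $\N$, and its members are exactly the elements of $M$. Relativising to $t$ shows that every $\M$-definable subclass of a set $a \in M$ is a set of $\N$. Now apply Lemma \ref{Th:Subsets}.
\end{proof}

\section{From end extensions to automorphisms} \label{Sec:Necessity}

The next proof begins with an argument of Simpson (see \cite[Remark 2]{kau81}), on which \cite{mck} is also based. That argument ends by applying $\Sigma_n\Fnd$ in the extension. We do not have this scheme. We use collection to produce a finite set instead, in the spirit of the coding lemma of Chong and Mourad \cite{cm90}.

\begin{theorem} \label{Th:Cover}
Let $n \geq 1$ and let $\M \models \T_n$ have a $\Sigma_n$-resolution. Suppose that $\N$ is a topless Kaufmann-Clote extension of $\M$ and that $\Pi_{n+1}\Coll$ fails in $\M$. Then the new ordinals form a $\Sigma_n$ class of $\N$, and $\M$ is finitely covered.
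\end{theorem}

\begin{proof}
Let $\sigma$ be a $\Sigma_n$-formula and let $a \in M$ be such that $\M \models (\forall x \in a) \exists y \forall u \sigma(x,y,u)$, but no set of $\M$ contains a suitable $y$ for every $x \in a$. Fix a new ordinal $\delta$. For ordinals $\gamma$ of $\N$, let $\psi(\gamma)$ be
\[
(\forall x \in a)(\exists y \in R_\gamma)(\forall u \in R_\delta) \sigma(x,y,u).
\]
Since $\N \models \mathsf{B}+\Pi_{n-1}\Coll$, this formula is $\Sigma_n$ in $\N$. If $\gamma$ is new, then $\psi(\gamma)$ holds, because the witnesses from $\M$ are still witnesses in $\N$. If $\psi(\gamma)$ held for some $\gamma \in M$, then, as $R_\delta$ contains all of $M$, the set $R_\gamma$ would contain a witness for every $x \in a$ in $\M$. So $\psi$ defines the new ordinals.

Work in $\N$. Write $\psi(\gamma)$ as $\exists w \theta(\gamma,w)$, where $\theta$ is $\Pi_{n-1}$. Put $h(\gamma) = \gamma'$ if, for some $\xi$, the pair $\langle \xi, \gamma' \rangle$ is lexicographically least with
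\[
\gamma' < \gamma \ \land \ (\exists w \in R_\xi) \theta(\gamma',w).
\]
The displayed relation is $\Delta_n$, so $h$ is a $\Sigma_n$ partial function. Because $\N$ is topless, $h$ sends every new ordinal to a smaller new ordinal.

We claim that some finite $s \subseteq \delta+1$ contains $\delta$ and is closed under $h$. Two facts pass from $\M$ to $\N$ by $\Sigma_2$-elementarity. First, the finite subsets of any set $x$ form a set. Indeed, this set has a $\Sigma_1$ description: it consists of finite subsets of $x$, contains $\emptyset$, and is closed under adjoining a member of $x$. Second, if $g$ is a set that is a partial function on ordinals with $g(\gamma) < \gamma$ throughout its domain, then each ordinal $\beta$ belongs to a finite subset of $\beta+1$ that is closed under $g$. This holds in $\M$ by $\Sigma_1$-induction on $\beta$.

Let $S$ be the set of finite subsets of $\delta+1$ that contain $\delta$. Write $h(\gamma) = \gamma'$ as $\exists v \rho(\gamma,\gamma',v)$, where $\rho$ is $\Pi_{n-1}$. If the claim fails, then $\Sigma_n\Coll$ gives a set $b$ such that
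\[
(\forall s \in S)(\exists \gamma \in s)(\exists \gamma' < \gamma)(\exists v \in b)(\gamma' \notin s \land \rho(\gamma,\gamma',v)).
\]
Then $g = \{ \langle \gamma,\gamma' \rangle \mid \gamma' < \gamma \leq \delta \land (\exists v \in b) \rho(\gamma,\gamma',v) \}$ is a set, it is a restriction of $h$, and no member of $S$ is closed under it. This contradicts the second fact, and proves the claim.

The new ordinals in $s$ have no least element. If some ordinal $\beta \in M$ were above all the old ordinals in $s$, then $\min(s \backslash \beta)$ would be such an element. So the old ordinals in $s$ are cofinal in the ordinals of $\M$. Therefore $\N$ and its finite set $\{ R_\gamma \mid \gamma \in s \}$ witness that $\M$ is finitely covered.
\end{proof}

In arithmetic, collection together with a failure of induction is known to produce automorphisms and isomorphisms \cite{kos90, fkwy}. Finite covers have a similar effect.

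\begin{theorem} \label{Th:CoverGivesGroup}
Every countable finitely covered model of $\T_1$ is internally oligomorphic.
\end{theorem}

\begin{proof}
We use Ehrenfeucht-Fra\"iss\'e types of nonstandard depth. The theory $\T_1$ proves the following. Let $s$ be a finite set of size $c$, and let $A = \bigcup s$. Then there is a function $\tau$ with finite range, defined on the sequences from $A$ of length at most $c$, such that whenever $\tau(p) = \tau(q)$:
\begin{itemize}
\item[(1)] $p$ and $q$ have the same length $k$, and for all $i,j < k$ and $t \in s$,
\[
p_i = p_j \Leftrightarrow q_i = q_j, \qquad p_i \in p_j \Leftrightarrow q_i \in q_j, \qquad p_i \in t \Leftrightarrow q_i \in t;
\]
\item[(2)] if $k < c$, then $(\forall x \in A)(\exists y \in A)(\tau(p^\frown x) = \tau(q^\frown y))$.
\end{itemize}
To see this, define $\tau$ by downward recursion on length. Let $\tau(p)$ consist of the information mentioned in (1) together with, if $k < c$, the set $\{ \tau(p^\frown x) \mid x \in A \}$. By $\Sigma_1$-induction, only finitely many values occur at each length. The domain of $\tau$ can be described by $\Delta_0$ closure conditions, so the statement just proved is $\Pi_2$.

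Let $\N$ and $s$ witness that $\M$ is finitely covered, and take $c$, $A$ and $\tau$ in $\N$. The number $c$ is nonstandard, since otherwise $\M$ would have a universal set. Let $G$ be the group of automorphisms $g$ of $\M$ such that $x \in t \Leftrightarrow g(x) \in t$ for all $x \in M$ and all $t \in M$ with $\N \models t \in s$. Each orbit of $G$ lies within one such $t$.

Consider the pairs $p,q$ of sequences from $M$ of standard length with $\tau(p) = \tau(q)$. By (1) they are partial isomorphisms. If $x \in M$, then the $y$ provided by (2) is also in $M$, because $x$, and hence $y$, belongs to a member of $s$ that lies in $M$. So these pairs form a back-and-forth system. Since $M$ is countable, any $x,y \in M$ with $\tau(\langle x \rangle) = \tau(\langle y \rangle)$ are in the same orbit of $G$.

Finally, let $a \in M$. In $\N$, the function $x \mapsto \tau(\langle x \rangle)$ induces a finite partition $P$ of $a$. Applying Lemma \ref{Th:Subsets} to $a$ and then to $\Pow(a)^{\M}$ shows that $P \in M$. It is finite in $\M$ by $\Sigma_1$-elementarity.
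\end{proof}

\section{Partially-elementary extensions that satisfy collection} \label{Sec:Construction}

Both extensions built in this section are substructures of an elementary extension. By the Tarski-Vaught test, a substructure $\N$ of $\M^+$ is $\Sigma_n$-elementary provided that every nonempty class that is $\Sigma_n$-definable in $\M^+$ with parameters from $N$ meets $N$.

\begin{lemma} \label{Th:Hull}
Let $n \geq 1$, $\M \models \T_n$, $\M \prec \M^+$ and $\M \subseteq \N \prec_n \M^+$. Then $\M \prec_{n+1} \N$. Suppose, in addition, that whenever $a \in N$, $\pi$ is a $\Pi_n$-formula with parameters from $N$, and $\M^+ \models (\exists y \in a) \pi(y)$, there is such a $y$ in $N$. Then $\N \models \Pi_{n-1}\Coll$.
\end{lemma}

\begin{proof}
We have $\M \prec_n \N \prec_n \M^+$. So $\Sigma_{n+1}$-formulae with parameters from $M$ persist from $\M$ to $\N$ and from $\N$ to $\M^+$. As $\M \prec \M^+$, this gives the first assertion.

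Suppose that $\N \models (\forall y \in a) \exists z \theta$, where $\theta$ is $\Pi_{n-1}$. The same holds in $\M^+$, since otherwise there would be a counterexample $y$ in $N$. So $\M^+$ has a set $b$ with $(\forall y \in a)(\exists z \in b) \theta$. This is a $\Sigma_n$ property of $b$ in $\M^+$, so we can take $b \in N$. For each $y \in N$ with $y \in a$, the $\Sigma_n$-formula $\exists z (z \in b \land \theta)$ then holds in $\N$.
\end{proof}

The first construction is Kaufmann's \cite{kau81}, with a step added to make the extension topless. For models of $\mathsf{ZFC}$ this refinement is known (see \cite[Theorem 5.1]{kau83}).

\begin{theorem} \label{Th:Kaufmann}
Let $m \geq 1$. Every countable $\M \models \T_m$ has a topless $\Sigma_{m+1}$-elementary end extension $\N$. If $m \geq 2$, then $\N \models \Pi_{m-2}\Coll$.
\end{theorem}

\begin{proof}
Consider pairs $(\phi,z)$, where $\phi$ is a $\Sigma_m$-formula with parameters from $M$ and free variables among $x_0, x_1, \ldots$, and $z$ is one of these variables, called the marked variable. The pair is {\it large} if, in $\M$, $\phi$ implies that $z$ is an ordinal and has solutions with $z$ arbitrarily large. Starting from ($x_0$ is an ordinal, $x_0$), we build a sequence of large pairs using the following steps. Here $y$ is always an unused variable.
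\begin{itemize}
\item[(a)] Given an ordinal $\beta \in M$, pass to $(\phi \land z > \beta, z)$.
\item[(b)] Given a $\Sigma_m$-formula $\psi(\vec{x},y)$, pass to $(\phi \land \psi, z)$ if this is large. Otherwise, $\phi \land z > \beta$ implies $\neg \exists y \psi$ for some $\beta$, and we apply (a) with this $\beta$.
\item[(c)] Given $a \in M$ and a variable $x$, pass to $(\phi \land x = b, z)$ if this is large for some $b \in a$. Otherwise, $\Pi_m\Coll$ shows that $(\phi \land x \in a, z)$ is not large, and we pass to $(\phi \land x \notin a, z)$.
\item[(d)] Pass to $(\phi \land y \in z, y)$.
\item[(e)] Given a variable $x$, pass to $(\phi \land x \in z, x)$ if this is large. Otherwise, $\phi \land x \in z$ implies $x \leq \beta$ for some $\beta \in M$, and we do nothing.
\end{itemize}
Perform every instance of every step infinitely often. By compactness, some $\M^+ \succ \M$ has an assignment to the variables that satisfies all the formulae chosen. Let $N$ be the set of values. By (b), applied in particular to the formulae $y = a$, we have $\M \subseteq \N \prec_m \M^+$. By (c), $\N$ is an end extension of $\M$. The values of the marked variables form a non-increasing sequence of ordinals. They are new by (a), have no least element by (d), and are coinitial in the new ordinals by (e). Now apply Lemma \ref{Th:Hull} with $n = m$ for elementarity, and with $n = m-1$ for collection.
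\end{proof}

In the second construction we must add witnesses to bounded $\Pi_n$-formulae, as Lemma \ref{Th:Hull} requires, using only $\Pi_n\Coll$. Sun \cite{sun} obtains such witnesses from Weak K\"onig's Lemma, which relies on the bounds being finite. We use finite chains of tuples whose $\Sigma_n$-types decrease. Witnesses to $\Sigma_n$-formulae are passed down a chain, and witnesses to bounded $\Pi_n$-formulae are passed up it. Each single step codes a type as a set, as in the proof of Friedman's self-embedding theorem \cite{fri73}.

\begin{theorem} \label{Th:Construction}
Let $n \geq 1$ and let $\M$ be a countable model of $\T_n$ with a $\Sigma_n$-resolution. There is a countable $\N$ such that
\begin{itemize}
\item[(i)] $\M \prec_{n+1} \N$ and $\N \models \Pi_{n-1}\Coll$;
\item[(ii)] $\N$ has an ordinal above all ordinals of $\M$;
\item[(iii)] no finite set of $\M$ gains members in $\N$.
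\end{itemize}
\end{theorem}

\begin{proof}
Work in $\M$. Tuples are nested pairs, so that a tuple $d$ followed by $y$ is $\langle d,y \rangle$. Let $\Sat(e,x)$ be a universal $\Sigma_n$-formula: for each $\Sigma_n$-formula $\phi(x,z)$ there is a standard number $m$ with $\phi(x,z) \Leftrightarrow \Sat(\langle m,z \rangle, x)$ for all $x$ and $z$. We call $\langle m,z \rangle$ a {\it code} for $\phi(\cdot,z)$.

For a set $Q$, let $W(Q)$ be the first $R_\xi$ such that
\[
(\forall e \in Q)(\exists y \Sat(e,y) \Rightarrow (\exists y \in R_\xi) \Sat(e,y)).
\]
This exists by $\Sigma_n\Sep$ and $\Sigma_n\Coll$, and the function $W$ is $\Sigma_{n+1}$. For an ordinal $\gamma$, define the $\Delta_{n+1}$ preorder
\[
d \leq_\gamma d' \iff (\forall e \in R_\gamma)(\Sat(e,d') \Rightarrow \Sat(e,d)).
\]

A {\it system} of arity $k$, where $k \geq 1$ is standard, is a $\Sigma_{n+1}$-definable function $\gamma \mapsto D_\gamma$, defined on all ordinals from some point on, whose values are sets of $k$-tuples. A {\it chain} for $D$ on a finite set $u \subseteq \dom(D)$ is a function $\gamma \mapsto d_\gamma \in D_\gamma$ on $u$ such that
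\[
d_\gamma \leq_\gamma d_{\gamma'} \quad \text{whenever } \gamma < \gamma' \text{ are in } u.
\]
It is enough to check this for consecutive members of $u$. By replacement and \textsf{Powerset}, the candidates for a chain on $u$ form a set, which is a $\Sigma_{n+1}$ function of $u$. So the existence of a chain on $u$ is a $\Delta_{n+1}$ property of $u$. In particular, we may use induction to build chains one entry at a time.

A {\it condition} is a system that has a chain on every finite subset of its domain. It {\it forces} a formula $\chi(x_0,\ldots,x_{k-1})$, of any complexity, if all tuples in all the sets $D_\gamma$ satisfy $\chi$. These sets are nonempty, so the formulae forced by a condition are simultaneously satisfiable. A condition $D'$ {\it extends} $D$ if for each $\gamma \in \dom(D')$ there is $\lambda \geq \gamma$ in $\dom(D)$ such that every tuple in $D'_\gamma$ has an initial segment in $D_\lambda$. Extensions keep what has been forced. Restricting the domain to a final segment gives an extension. If $\phi$ is $\Sigma_n$ or $\Pi_n$, let $D[\phi]$ be the system $\gamma \mapsto \{ d \in D_\gamma \mid \phi(d) \}$.

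\medskip
\noindent {\bf Claim 1.} {\it There is a condition $D$ of arity $1$ such that each $D_\gamma$ consists of ordinals that are at least $\gamma$.}

Let $Q_\gamma$ consist of codes for the formulae
\[
y \text{ is an ordinal} \ \land \ y \geq \gamma \ \land \ (\forall e \in q) \Sat(e,y) \qquad (q \subseteq R_\gamma),
\]
and let $D_\gamma$ be the set of ordinals in $W(Q_\gamma)$ that are at least $\gamma$. Taking $q = \emptyset$ shows that $D_\gamma \neq \emptyset$. If $\gamma < \gamma'$ and $d' \in D_{\gamma'}$, then taking $q = \{ e \in R_\gamma \mid \Sat(e,d') \}$ gives $d \in D_\gamma$ with $d \leq_\gamma d'$. So chains can be built from the top down.

\medskip
\noindent {\bf Claim 2.} {\it If $\phi(\vec{x})$ is $\Sigma_n$, then every condition $D$ of the appropriate arity has an extension that forces $\phi$ or forces $\neg \phi$.}

Restrict the domain so that a code for $\phi$ lies in $R_\gamma$ for all $\gamma \in \dom(D)$. If $D[\phi]$ is a condition, we are done. Otherwise it has no chain on some finite $u$. Let $v$ be a finite set of ordinals above $\max u$, and take a chain for $D$ on $u \cup v$. If an entry indexed by $v$ satisfied $\phi$, then so would all entries indexed by $u$. So $D[\neg \phi]$, restricted to the ordinals above $\max u$, is a condition.

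\medskip
\noindent {\bf Claim 3.} {\it If $a$ is finite and $D$ forces $x_i \in a$, then an extension of $D$ forces $x_i = b$ for some $b \in a$.}

Restrict the domain so that codes for all the formulae $x_i = b$, with $b \in a$, lie in $R_\gamma$ for all $\gamma \in \dom(D)$. Suppose that for every $b \in a$ there is a finite set on which $D[x_i = b]$ has no chain. By $\Sigma_{n+1}\Coll$ and finite choice, there is a function $b \mapsto u_b$ that selects such sets. The set $u = \bigcup_{b \in a} u_b$ is finite, so $D$ has a chain on $u$. Its top entry satisfies $x_i = b$ for some $b \in a$, and therefore all of its entries do. Restricting it to $u_b$ gives a contradiction.

\medskip
\noindent {\bf Claim 4.} {\it If $\phi$ is $\Sigma_n$ and $D$, of arity $k$, forces $\exists y \phi(\vec{x},y)$, then an extension of arity $k+1$ forces $\phi(\vec{x},x_k)$.}

Let $m$ be such that $\langle m,q \rangle$ is a code for the $\Sigma_n$ property
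\begin{equation} \label{eq:Down}
\exists y (\forall e \in q) \Sat(e, \langle x,y \rangle)
\end{equation}
of $x$. Let $\lambda(\gamma)$ be the least $\lambda \geq \gamma$ with $\{m\} \times \Pow(R_\gamma) \subseteq R_\lambda$. This function is $\Sigma_{n+1}$ and non-decreasing. Consider only those $\gamma \in \dom(D)$ for which $R_\gamma$ contains a fixed code $e_\phi$ for $\phi$. Let $Q_\gamma$ consist of codes for the properties $(\forall e \in q) \Sat(e, \langle d,y \rangle)$ of $y$, where $d \in D_{\lambda(\gamma)}$ and $q \subseteq R_\gamma$. Put
\[
D'_\gamma = \{ \langle d,y \rangle \mid d \in D_{\lambda(\gamma)} \land y \in W(Q_\gamma) \land \phi(d,y) \}.
\]
Given a nonempty finite $u$, take a chain for $D$ on the image of $u$ under $\lambda$, and write $d^\gamma$ for its entry at $\lambda(\gamma)$. Then $d^\gamma \leq_{\lambda(\gamma)} d^{\gamma'}$ for all $\gamma < \gamma'$ in $u$, trivially so if $\lambda(\gamma) = \lambda(\gamma')$. We choose $y^\gamma$ from the top down. For $\gamma = \max u$, taking $q = \{e_\phi\}$ gives $y^\gamma$ with $\langle d^\gamma, y^\gamma \rangle \in D'_\gamma$. Suppose that $\gamma < \gamma'$ are consecutive in $u$ and $y^{\gamma'}$ has been chosen. Let
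\[
q = \{ e \in R_\gamma \mid \Sat(e, \langle d^{\gamma'}, y^{\gamma'} \rangle) \}.
\]
Then $d^{\gamma'}$ satisfies (\ref{eq:Down}). Since $\langle m,q \rangle \in R_{\lambda(\gamma)}$, so does $d^\gamma$, with a witness $y^\gamma \in W(Q_\gamma)$. Thus $\langle d^\gamma, y^\gamma \rangle \leq_\gamma \langle d^{\gamma'}, y^{\gamma'} \rangle$, and $\langle d^\gamma, y^\gamma \rangle \in D'_\gamma$ because $e_\phi \in q$. So $D'$ is a condition.

\medskip
\noindent {\bf Claim 5.} {\it If $\pi$ is $\Pi_n$ and $D$, of arity $k$, forces $(\exists y \in x_i) \pi(\vec{x},y)$, then an extension of arity $k+1$ forces $x_k \in x_i \land \pi(\vec{x},x_k)$.}

Write $(x)_i$ for coordinate $i$ of the tuple $x$. This time let $\langle m,q \rangle$ be a code for the $\Sigma_n$ property
\begin{equation} \label{eq:Up}
(\forall y \in (x)_i)(\exists e \in q) \Sat(e, \langle x,y \rangle),
\end{equation}
and define $\lambda(\gamma)$ from $m$ as before. For those $\gamma \in \dom(D)$ such that $R_\gamma$ contains a fixed code for $\neg \pi$, put
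\[
D'_\gamma = \{ \langle d,y \rangle \mid d \in D_{\lambda(\gamma)} \land y \in (d)_i \land \pi(d,y) \}.
\]
Given $u$, choose the $d^\gamma$ as before. We now choose $y^\gamma$ from the bottom up. For $\gamma = \min u$, take any $y^\gamma$ with $\langle d^\gamma, y^\gamma \rangle \in D'_\gamma$. Suppose that $\gamma < \gamma'$ are consecutive in $u$ and $y^\gamma$ has been chosen. Let
\[
q = \{ e \in R_\gamma \mid \neg \Sat(e, \langle d^\gamma, y^\gamma \rangle) \}.
\]
Then $d^\gamma$ does not satisfy (\ref{eq:Up}), so neither does $d^{\gamma'}$. Hence there is $y^{\gamma'} \in (d^{\gamma'})_i$ with $\neg \Sat(e, \langle d^{\gamma'}, y^{\gamma'} \rangle)$ for all $e \in q$. This says that $\langle d^\gamma, y^\gamma \rangle \leq_\gamma \langle d^{\gamma'}, y^{\gamma'} \rangle$. As $q$ contains the code for $\neg \pi$, we also have $\langle d^{\gamma'}, y^{\gamma'} \rangle \in D'_{\gamma'}$. So $D'$ is a condition.

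\medskip
Now work outside $\M$. Starting from Claim 1, build an $\omega$-sequence of conditions, each extending the last. Carry out each of the following countably many tasks at a stage when the arity is large enough.
\begin{itemize}
\item For each $\Sigma_n$-formula $\phi$ with parameters from $M$, decide $\exists y \phi(\vec{x},y)$ by Claim 2. If it is forced, apply Claim 4.
\item For each $\Pi_n$-formula $\pi$ and each $i$, decide $(\exists y \in x_i) \pi(\vec{x},y)$, whose negation is $\Sigma_n$ in $\M$. If it is forced, apply Claim 5.
\item For each finite set $a$ of $\M$ and each $i$, decide $x_i \in a$. If it is forced, apply Claim 3.
\item For each ordinal $\beta \in M$, restrict the domain to the ordinals above $\beta$. This forces $x_0 > \beta$.
\end{itemize}
The first task, applied to the formulae $y = a$, ensures that the arity tends to infinity and that every $a \in M$ is forced to be the value of a variable. By compactness, some $\M^+ \succ \M$ has an assignment to $x_0, x_1, \ldots$ that satisfies every formula forced along the sequence. Let $N$ be the set of values. The first two tasks give the hypotheses of Lemma \ref{Th:Hull}, and hence (i). The third gives (iii), and the fourth gives (ii).
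\end{proof}

\section{From automorphisms to end extensions} \label{Sec:Sufficiency}

In the next three results, $\M$ and $\N$ are as in Theorem \ref{Th:Construction}. Let $\M^*$ be the substructure of $\N$ with underlying set
\[
M^* = \{ q \in N \mid \N \models q \in a \text{ for some } a \in M \}.
\]
Then $M \subseteq M^*$, the set $M^*$ is closed under ordered pairs, and $\N$ is an end extension of $\M^*$. By Theorem \ref{Th:Construction}(ii), $N \neq M^*$. We shall show that if $\M$ is internally oligomorphic, then it is isomorphic to $\M^*$.

\begin{lemma} \label{Th:Atoms}
Let $X \in M$ and suppose that $\N \models q \in X$. Let $P$ be a finite set of $\M$.
\begin{itemize}
\item[(i)] If $P$ is a partition of $X$, then there is $Y \in M$ with $\N \models q \in Y \in P$.
\item[(ii)] If $P$ is a set of relations, then there is $x \in M$ with $x \in X$ such that, for all $Y \in P$, $\M \models x \in \dom(Y)$ if and only if $\N \models q \in \dom(Y)$.
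\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $P$ gains no members in $\N$. For (ii), form $Q = \{ Y \in P \mid q \in \dom(Y) \}$ in $\N$. By Lemma \ref{Th:Subsets}, $Q$ is a member of the finite set $\Pow(P)^{\M}$, so $Q \in M$. The formula
\[
(\exists x \in X)(\forall Y \in P)(x \in \dom(Y) \Leftrightarrow Y \in Q)
\]
holds in $\N$, and hence in $\M$.
\end{proof}

Note that an embedding that preserves $\Pi_{n+1}$-formulae is $\Sigma_{n+1}$-elementary, since it also preserves $\Pi_n$-formulae and hence $\Sigma_{n+1}$-formulae.

\begin{theorem} \label{Th:GroupGivesExtension}
If $\M$ is internally oligomorphic, then there is a $\Sigma_{n+1}$-elementary embedding of $\M$ into $\N$ with range $M^*$. In particular, $\M$ has a Kaufmann-Clote extension.
\end{theorem}

\begin{proof}
Let $G$ be as in Definition \ref{Df:Oligomorphic}. For $p \in M$ and $q \in M^*$, write $p \sim q$ if there is $X \in M$ such that $\N \models q \in X$ and all members of $X$ in $\M$ lie in the orbit of $p$. Clearly $\emptyset \sim \emptyset$. Suppose that $X$ witnesses $p \sim q$.

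{\it Forth.} Let $p' \in M$, and let $b \in M$ contain the orbit of $p'$. Let $P$ be a finite partition of $X \times b$ whose pieces each lie within an orbit. Take $x$ as in Lemma \ref{Th:Atoms}(ii), and $g \in G$ with $g(p) = x$. The pair $\langle x, g(p') \rangle$ belongs to some $Y \in P$, and this $Y$ lies within the orbit of $\langle p,p' \rangle$. By the choice of $x$, there is $q'$ with $\N \models \langle q,q' \rangle \in Y$. Then $q' \in M^*$ and $\langle p,p' \rangle \sim \langle q,q' \rangle$.

{\it Back.} Let $q' \in M^*$, say $\N \models q' \in b$ with $b \in M$. Partition $X \times b$ as before. By Lemma \ref{Th:Atoms}(i), $\langle q,q' \rangle$ belongs to a piece $Y \in M$. In $\M$, choose $\langle x,x' \rangle \in Y$. Let $g \in G$ satisfy $g(x) = p$, and put $p' = g(x')$. Then $Y$ witnesses $\langle p,p' \rangle \sim \langle q,q' \rangle$.

By countability, there are enumerations $p_0, p_1, \ldots$ of $M$ and $q_0, q_1, \ldots$ of $M^*$ with $\langle p_0, \ldots, p_k \rangle \sim \langle q_0, \ldots, q_k \rangle$ for every $k$. Let $X$ witness this relation for a given $k$. If $\chi$ is a $\Pi_{n+1}$-formula without parameters and $\M \models \chi(p_0, \ldots, p_k)$, then
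\[
\M \models \forall \vec{x} (\langle \vec{x} \rangle \in X \Rightarrow \chi(\vec{x})),
\]
because $X$ lies within one orbit. This formula is $\Pi_{n+1}$, so it holds in $\N$, and therefore $\N \models \chi(q_0, \ldots, q_k)$. So $p_i \mapsto q_i$ is well defined and is the required embedding.
\end{proof}

\begin{theorem} \label{Th:PiecewiseGivesExtension}
If $\M$ satisfies \PC, then $\M \prec \M^* \prec_{e,n+1} \N$. If $\M$ is also recursively saturated, then $\M$ has a Kaufmann-Clote extension.
\end{theorem}

\begin{proof}
We prove the following by induction on prenex formulae $\chi$ without parameters:
\begin{itemize}
\item[$(\dagger)$] if $X \in M$ is a set of tuples that all satisfy $\chi$ in $\M$, and $\N \models q \in X$, then $\M^* \models \chi(q)$.
\end{itemize}
For quantifier-free $\chi$ this follows from $\M \prec_1 \N$. Let $\chi$ be $\forall y \chi'$. Every $q' \in M^*$ belongs to some $b \in M$, and we apply the induction hypothesis to $X \times b$.

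Let $\chi$ be $\exists y \chi'$. By \PC{} and Lemma \ref{Th:Atoms}(i), we may shrink $X$ so that some $b \in M$ contains a witness for every member of $X$. Let $P$ be a finite partition of $X \times b$ on whose pieces $\chi'$ has constant truth value. Take $x$ as in Lemma \ref{Th:Atoms}(ii). Then $x \in \dom(Y)$ for a piece $Y$ on which $\chi'$ is true. So $\N \models \langle q,q' \rangle \in Y$ for some $q'$, and the induction hypothesis applies to $Y$. This proves $(\dagger)$.

Taking $X$ to be a singleton gives $\M \prec \M^*$. Suppose that $\chi$ is $\Pi_{n+1}$ and $\M^* \models \chi(q)$. By Lemma \ref{Th:Atoms}(i), $q$ belongs to some $X \in M$ on which $\chi$ has constant truth value in $\M$. By $(\dagger)$ for $\neg \chi$, this value is true. Since $\M \prec_{n+1} \N$, we get $\N \models \chi(q)$. So $\M^* \prec_{e,n+1} \N$.

Add a binary relation symbol $\in'$ and a function symbol $j$ to the language. There is a recursive theory saying that $\in'$ satisfies $\Pi_{n-1}\Coll$, and that $j$ is a $\Sigma_{n+1}$-elementary embedding of the $\in$-structure into the $\in'$-structure whose range is a proper $\in'$-transitive class. As $M^*$ and $N$ are countably infinite, $\M^*$ expands to a model of this theory. So the theory is consistent with $\mathrm{Th}(\M)$. A countable recursively saturated structure expands to a model of any recursive theory that is consistent with its complete theory \cite{bs76}. This gives the last assertion.
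\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
The implications (I)$\Rightarrow$(II)$\Rightarrow$(III)$\Rightarrow$(IV) are Theorem \ref{Th:Cover}, Theorem \ref{Th:CoverGivesGroup} and Lemma \ref{Th:Piecewise}(i). If $\M \models \Pi_{n+1}\Coll$, then (I) follows from Theorem \ref{Th:Kaufmann} with $m = n+1$.

Suppose that $\Pi_{n+1}\Coll$ fails in $\M$, and that either (III) holds, or (IV) holds and $\M$ is recursively saturated. By Theorem \ref{Th:GroupGivesExtension} or Theorem \ref{Th:PiecewiseGivesExtension}, $\M$ has a Kaufmann-Clote extension. By Lemma \ref{Th:Piecewise}, some instance of induction on the natural numbers fails in $\M$, so \textsf{Separation} fails too. By Lemma \ref{Th:Blunt}, the extension is topless. The last sentence of the theorem is also Lemma \ref{Th:Blunt}.
\end{proof}

\section{Models with and without Kaufmann-Clote extensions} \label{Sec:Examples}

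We first read off the two extreme cases of the Main Theorem.

\begin{corollary} \label{Th:Negative}
Let $n$ and $\M$ be as in Theorem \ref{Th:Main}.
\begin{itemize}
\item[(i)] If every set of $\M$ is finite, then $\M$ has a Kaufmann-Clote extension.
\item[(ii)] Suppose that $\M$ is a rigid model of \textsf{Infinity}, or that $\M$ satisfies $\Sigma_{n+2}$-induction on the natural numbers. Then $\M$ has a topless Kaufmann-Clote extension if and only if $\M \models \Pi_{n+1}\Coll$.
\end{itemize}
\end{corollary}

\begin{proof}
The trivial group satisfies Definition \ref{Df:Oligomorphic} if and only if every set of $\M$ is finite. This gives (i) and the first case of (ii). The second case follows from Lemma \ref{Th:Piecewise}.
\end{proof}

Under the Ackermann interpretation, (i) is Sun's theorem \cite{sun}. Part (ii) includes every countable transitive model, which is the case of $(*)$ that \cite{mck} uses to answer Kaufmann's question. We now turn to the models in between.

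\begin{proof}[Proof of Theorem \ref{Th:Consequences}(i)]
It is enough to show that $\M$ is finitely covered. Work in $\M$. There are a natural number $c$ and a $\Sigma_{n-1}$-formula $\sigma$ such that the class
\[
I = \{ k < c \mid \exists w \forall z \sigma(k,w,z) \}
\]
contains $0$ and is closed under successor. So $I$ is not a set. For $k \in I$, let $\xi_k$ be the least $\xi$ with $(\exists w \in R_\xi) \forall z \sigma(k,w,z)$. The $\xi_k$ are unbounded, since otherwise $\Pi_n\Sep$ would make $I$ a set.

For an ordinal $\delta$, let $S(\delta)$ be the set of those $R_\xi$, with $\xi \leq \delta$, such that for some $k < c$, $\xi$ is least with
\[
(\exists w \in R_\xi)(\forall z \in R_\delta) \sigma(k,w,z).
\]
The displayed relation is $\Delta_n$, so $S$ is a total $\Sigma_n$ function, and its values are finite. Let $k \in I$. By $\Sigma_n\Coll$ there is $\beta_k \geq \xi_k$ such that for every $w \in \bigcup_{\xi < \xi_k} R_\xi$, some $z \in R_{\beta_k}$ satisfies $\neg \sigma(k,w,z)$. Then $R_{\xi_k} \in S(\delta)$ for all $\delta \geq \beta_k$.

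By Theorem \ref{Th:Kaufmann}, there is $\N$ with $\M \prec_{e,n+1} \N$ and a new ordinal $\delta$. The properties of $S$ just listed are $\Pi_{n+1}$, so they hold in $\N$. Thus $S(\delta)$ is a finite set of $\N$ that contains $R_{\xi_k}$ for every $k \in I$. It witnesses that $\M$ is finitely covered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Consequences}(ii)]
Let $\K$ be a countable $\omega$-nonstandard model of a sufficiently large finite fragment of $\mathsf{ZFC}+\mathsf{V=L}$. Let $\exists w \pi(e,w)$ be a universal $\Sigma_{n+1}$-formula, with $\pi$ in $\Pi_n$.

Work in $\K$. Let $C$ be the class of uncountable limit cardinals $\mu$ with $L_\mu \prec_n L$. This is an unbounded $\Pi_n$ class. For ordinals $\kappa$ and $\lambda$, let $f_\lambda(\kappa)$ be the least $\mu \in C$ above $\kappa$ such that
\begin{equation} \label{eq:Closure}
(\forall e \in L_\kappa)((\exists w \in L_\lambda) \pi(e,w) \Rightarrow (\exists w \in L_\mu) \pi(e,w)).
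\end{equation}
Define $f(\kappa)$ in the same way, with the bound $L_\lambda$ removed. If $\lambda \geq f(\kappa)$, then $f_\lambda(\kappa) = f(\kappa)$. For a natural number $k$, call $(\kappa,\lambda)$ {\it $k$-deep} if the $k$th iterate $f_\lambda^k(\kappa)$ is below $\lambda$. Every $\lambda > f^k(\kappa)$ makes $(\kappa,\lambda)$ $k$-deep.

Outside $\K$, choose a sequence $k_0 > k_1 > \cdots$ that is coinitial in the nonstandard natural numbers of $\K$. Let $\kappa_0 = \min C$. For standard $i$, let $\lambda_i$ be least such that $(\kappa_i,\lambda_i)$ is $k_i$-deep, and let $\kappa_{i+1} = f_{\lambda_i}(\kappa_i)$. The pair $(\kappa_{i+1},\lambda_i)$ is $(k_i-1)$-deep, so $\lambda_{i+1} \leq \lambda_i$. Therefore
\[
\kappa_0 < \kappa_1 < \kappa_2 < \cdots < \cdots \leq \lambda_2 \leq \lambda_1 \leq \lambda_0.
\]
Let $\M$ be the union of the structures $L_{\kappa_i}^{\K}$. Since each $\kappa_i$ is in $C$, we have $\M \prec_{e,n} \K$ and $\M \models \mathsf{M}+\mathsf{V=L}$.

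{\it $\M$ is finitely covered.} Inside $\K$, the recursion defining the $\kappa_i$ can be run along any decreasing sequence of natural numbers that begins with $k_0$. There are finitely many such sequences. So the ordinals obtained form a finite set $s$ of $\K$, and $s$ contains every $\kappa_i$. The set $\{ L_\kappa \mid \kappa \in s \}$ is as required.

{\it $\M$ satisfies $\Pi_n\Coll$.} The extension $\K$ is topless, since for a least new ordinal $\mu$ the finite set $s \cap \mu$ would have no greatest element. Suppose that $\M \models (\forall x \in a) \exists y \phi$, where $\phi$ is $\Pi_n$. In $\K$, every new ordinal $\beta$ satisfies $(\forall x \in a)(\exists y \in L_\beta) \phi$. So the least such $\beta$ is in $M$.

{\it $\M$ satisfies $\Sigma_{n+1}\Sep$.} The model $\M$ lies between $L_{\kappa_{i+1}}$ and $L_{\lambda_i}$. So, by (\ref{eq:Closure}), the same $e \in L_{\kappa_i}$ have a witness to $\pi$ in each of these three structures. By $\Pi_n\Sep$, these $e$ form a set of $\M$, and this gives $\Sigma_{n+1}\Sep$. It also follows that the function $F$, defined in $\M$ in the way that $f$ was defined in $\K$, is total and satisfies $F(\kappa_i) = \kappa_{i+1}$.

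{\it $\Pi_{n+1}\Coll$ fails in $\M$.} Suppose that it holds. The graph of $F$ is $\Sigma_{n+2}$. Hence so is the statement that the sequence $\langle F^j(\kappa_0) \mid j \leq k \rangle$ exists. As the $\kappa_i$ are cofinal in $\M$, this statement holds exactly for the standard $k$.

Whether $(\kappa,\lambda)$ is $k$-deep is computed by a bounded recursion from $C \cap \lambda$ and the restriction of $\pi$ to $L_\lambda$. So this relation is $\Delta_{n+1}$ in $\M$, and absolute between $\M$ and $\K$. Consider the $\Sigma_{n+2}$ statement
\[
\exists \kappa \forall \lambda ((\kappa,\lambda) \text{ is not $k$-deep}).
\]
For standard $k$ it is false in $\M$, as any $\lambda > F^k(\kappa)$ shows. For nonstandard $k$, choose $i$ with $k_i \leq k$. Then $\kappa_i$ witnesses the statement, because $\lambda_i \notin M$. So the standard natural numbers form a $\Delta_{n+2}$ class of $\M$. By $\Delta_{n+2}\Sep$ they form a set, which is absurd.

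Since $\M$ is finitely covered, Theorem \ref{Th:Main} gives it a topless Kaufmann-Clote extension.
\end{proof}

Models of \textsf{Infinity} to which Theorem \ref{Th:Consequences}(i) applies can be found in the same $\K$. For standard $i$, let $\mu_i$ be the $i$th member of $C$, and take the union of the $L_{\mu_i}$. As above, this is a model of $\mathsf{M}+\Pi_n\Coll+\mathsf{V=L}$. In it, the $\Sigma_{n+1}$ statement ``there is an increasing sequence of $k$ members of $C$'' defines the standard natural numbers.

\begin{remark} \label{Rm:Gap}
The proof of $(*)$ in \cite{mck} uses \cite[Lemma 3.3]{mck}. According to that lemma, $\Sigma_n\Fnd$ follows, over $\Pi_{n-1}\Coll$, from $\Pi_{n+1}$-sentences true in $\M$, and so holds in every Kaufmann-Clote extension. The sentences used there have a bounded existential quantifier in front of a conjunction of a $\Sigma_n$- and a $\Pi_n$-formula. The usual way of absorbing this quantifier into $\Pi_{n+1}$ takes $\Pi_n\Coll$, which the extension need not satisfy. By Theorem \ref{Th:Cover}, $\Sigma_n\Fnd$ does fail in the extensions given by Theorem \ref{Th:Consequences}. The models described just before this remark also show that a Kaufmann-Clote extension does not force $\Sigma_{n+1}\Sep$ in $\M$, contrary to \cite[Theorem 5.1]{mck}.
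\end{remark}

\section{Questions}

The first-order condition (IV) determines which complete extensions of $\T_n+\mathsf{V=L}$ have a countable model satisfying (I). We do not know whether it suffices for each individual model.

\begin{question}
Does (IV) imply (I) in Theorem \ref{Th:Main} without recursive saturation?
\end{question}

The proof of Theorem \ref{Th:Construction} uses \textsf{Powerset} every time it adds a witness.

\begin{question}
Is there a countable model of Kripke-Platek Set Theory with $\Pi_n\Coll$, $\mathsf{V=L}$ and a largest cardinal that has a topless Kaufmann-Clote extension but does not satisfy $\Pi_{n+1}\Coll$?
\end{question}

The $V_\alpha$s need not form a $\Sigma_1$-resolution, so for $n = 1$ the proof of Theorem \ref{Th:Cover} does not apply to them.

\begin{question}
Does Theorem \ref{Th:Main} hold for $n = 1$ if $\M$ is only assumed to have a $\Sigma_2$-resolution?
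\end{question}

\begin{thebibliography}{FKWY21}

\bibitem[Bar75]{bar75} J. Barwise. {\it Admissible Sets and Structures}. Springer, 1975.

\bibitem[BS76]{bs76} J. Barwise and J. Schlipf. An introduction to recursively saturated and resplendent models. {\it Journal of Symbolic Logic}, 41:531--536, 1976.

\bibitem[CM90]{cm90} C. T. Chong and K. J. Mourad. The degree of a $\Sigma_n$ cut. {\it Annals of Pure and Applied Logic}, 48:227--235, 1990.

\bibitem[Clo85]{clo85} P. Clote. Partition relations in arithmetic. In {\it Methods in Mathematical Logic}, Lecture Notes in Mathematics 1130, pages 32--68. Springer, 1985.

\bibitem[FKWY21]{fkwy} M. Fiori-Carones, L. A. Ko{\l}odziejczyk, T. L. Wong and K. Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876, 2021.

\bibitem[Fri73]{fri73} H. Friedman. Countable models of set theories. In {\it Cambridge Summer School in Mathematical Logic}, Lecture Notes in Mathematics 337, pages 539--573. Springer, 1973.

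\bibitem[FLW16]{flw16} S.-D. Friedman, W. Li and T. L. Wong. Fragments of Kripke-Platek set theory and the metamathematics of $\alpha$-recursion theory. {\it Archive for Mathematical Logic}, 55:899--924, 2016.

\bibitem[Kau81]{kau81} M. Kaufmann. On existence of $\Sigma_n$ end extensions. In {\it Logic Year 1979--80}, Lecture Notes in Mathematics 859, pages 92--103. Springer, 1981.

\bibitem[Kau83]{kau83} M. Kaufmann. Blunt and topless end extensions of models of set theory. {\it Journal of Symbolic Logic}, 48:1053--1073, 1983.

\bibitem[Kos90]{kos90} R. Kossak. On extensions of models of strong fragments of arithmetic. {\it Proceedings of the American Mathematical Society}, 108:223--232, 1990.

\bibitem[McK25]{mck} Z. McKenzie. The set-theoretic Kaufmann-Clote question. arXiv:2507.01176, version of July 2025.

\bibitem[PK78]{pk78} J. B. Paris and L. A. S. Kirby. $\Sigma_n$-collection schemas in arithmetic. In {\it Logic Colloquium '77}, pages 199--209. North-Holland, 1978.

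\bibitem[Sun24]{sun} M. Sun. The Kaufmann-Clote question on end extensions of models of arithmetic and the weak regularity principle. arXiv:2409.03527, 2024.

\end{thebibliography}

\end{document}
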